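\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}[1]{\mathbb{P}\{#1\}}
\newcommand{\Vol}{\mathrm{Vol}_n}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[Intrinsic Volumes and Percolation]{Intrinsic Volumes and the Percolation Threshold of a Convex Body}
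\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Place congruent copies of a convex body at the points of a Poisson process in $\R^n$, with
independent, uniformly random orientations. This paper shows that, in high dimensions, the
intrinsic volumes of the body determine the intensity at which an unbounded cluster appears.
The critical intensity is the reciprocal of the sum in the principal kinematic formula, up to
a relative error $O(n^{-1/2}(3/4)^{n/2})$ that is uniform over all convex bodies. The
Euclidean ball attains this order of error. Furthermore, the sum concentrates on about
$\sqrt{n}$ intrinsic volumes of middle index, so these alone locate the phase transition.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The intrinsic volumes of a convex cone locate the phase transitions that occur when cones are
rotated at random~\cite{ALMT}. Lotz, McCoy, Nourdin, Peccati, and Tropp~\cite{LMNPT} proved
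that the intrinsic volumes of a convex body concentrate, and they anticipated phase
transitions in the Euclidean setting too. In this paper, we locate the basic phase transition
of Euclidean stochastic geometry: the onset of percolation among randomly placed copies of a
body. The answer is an explicit function of the intrinsic volumes. It applies to every convex
body in high dimensions, and the error term has the best possible order.

\subsection{Convex Bodies and Intrinsic Volumes}

Throughout, $\K \subset \R^n$ is a nonempty compact convex set, and $\B_n$ is the Euclidean
unit ball, with volume $\kappa_n$. The letters $c$ and $C$ denote positive absolute constants
that may change from line to line. The \emph{intrinsic volumes} $V_j(\K)$ are defined by
Steiner's formula:
\[
\Vol(\K + r\B_n) = \sum_{j=0}^n r^{n-j}\kappa_{n-j} V_j(\K) \quad\text{for $r \geq 0$.}
\]
It is convenient to use the ratios $U_j(\K) := V_j(\K)/V_j(\B_n)$, which are positive exactly
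when $j \leq \dim \K$. The Alexandrov--Fenchel inequality~\cite[Sec.~7.3]{Sch} implies that
they form a log-concave sequence.

\subsection{The Boolean Model}

Let $\HH$ be either the rotation group $\mathrm{SO}(n)$ or the trivial group, equipped with
its Haar probability measure. We call these the \emph{isotropic} and the \emph{aligned} cases.
A \emph{particle} is a point $z = (x,g)$ of the motion group $\G := \R^n \times \HH$, which
carries the product measure. The particle represents the set $x + g\K$. Two particles
\emph{touch}, written $z \sim w$, when these sets intersect. Put $N(z) := \{w \in \G : w \sim z\}$.

\begin{definition}[Percolation Threshold]
Draw a Poisson process on $\G$ with intensity $\lambda > 0$. The components of the graph
defined by $\sim$ are called \emph{clusters}. The \emph{percolation probability}
$\theta_{\K}(\lambda)$ is the probability that an extra particle placed at $o := (0,I)$
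belongs to an infinite cluster. The \emph{percolation threshold} is
\[
\lambda_c(\K) := \inf\{\lambda : \theta_{\K}(\lambda) > 0\}.
\]
\end{definition}

By the Mecke formula~\cite[Chap.~4]{LP}, the quantity $\theta_{\K}(\lambda)$ is positive if and only
if the Poisson process has an infinite cluster with positive probability. Such a cluster
corresponds to an unbounded component of the union of the sets.

\begin{definition}[Excluded Volume]
The measure of $N(z)$ does not depend on $z$. It is called the \emph{excluded volume}:
\[
v = v(\K) := \int_{\HH} \Vol(\K - g\K) \dd g.
\]
\end{definition}

In the aligned case, $v = \Vol(\K - \K)$. In the isotropic case, integral geometry gives a
formula~\cite[Sec.~5.1]{SW}.

\begin{fact}[Principal Kinematic Formula] \label{fact:kin}
In the isotropic case,
\[
v(\K) = \sum_{j=0}^n \frac{\kappa_j\kappa_{n-j}}{\binom{n}{j}\kappa_n}\, V_j(\K)\, V_{n-j}(\K)
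= \kappa_n \sum_{j=0}^n \binom{n}{j}\, U_j(\K)\, U_{n-j}(\K).
\]
\end{fact}

We always assume that $v > 0$, since otherwise the particles almost surely do not touch. In the
isotropic case, this assumption means that $\dim \K \geq n/2$.

\subsection{The Location of the Phase Transition}

A typical particle touches $\lambda v$ others on average. Our main result says that
percolation begins when this number passes one. The error is measured by
\begin{equation} \label{eqn:eta}
\eta = \eta_n := n^{-1/2}\,(3/4)^{n/2}.
\end{equation}

\begin{theorem}[Percolation Threshold of a Convex Body] \label{thm:main}
There are absolute constants $c, C, n_0$ with the following property. Let $n \geq n_0$, and
let $\K \subset \R^n$ be a convex body with $v(\K) > 0$. In both the isotropic and the
aligned case,
\[
1 \leq \lambda_c(\K)\, v(\K) \leq 1 + C\eta_n.
\]
The order of the error is optimal, because $\lambda_c(\B_n)\, v(\B_n) \geq 1 + c\eta_n$.
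\end{theorem}

The lower bound $\lambda_c v \geq 1$ is classical, and the content of the theorem is the upper bound. It needs
no symmetry, smoothness, or control on the aspect ratio of the body.

We can also describe the whole transition. Let $\psi(\mu)$ be the largest root of
$\psi = 1 - \mathrm{e}^{-\mu\psi}$. This is the survival probability of a branching process
whose offspring distribution is Poisson with mean $\mu$.

\begin{theorem}[Universal Transition Curve] \label{thm:curve}
In both the isotropic and the aligned case,
\[
\lim_{n \to \infty}\ \sup_{\K \subset \R^n}\ \sup_{\lambda > 0}\
\big| \theta_{\K}(\lambda) - \psi(\lambda\, v(\K)) \big| = 0.
\]
The first supremum ranges over all convex bodies with $v(\K) > 0$.
\end{theorem}

The proofs compare a cluster with a branching random walk on the motion group. We first use
sharp convolution inequalities to show that this walk rarely closes a cycle
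(Section~\ref{sec:cycles}). Next, we use convexity to show that its planar projection behaves
like Brownian motion, whatever the shape of the body (Section~\ref{sec:diffusion}). These two
facts support a block construction (Section~\ref{sec:blocks}), which yields the theorems
(Section~\ref{sec:proofs}).

\subsection{The Middle Intrinsic Volumes}

Most terms in the kinematic formula are negligible. As a result, the threshold is almost
insensitive to volume, surface area, and mean width once the middle intrinsic volumes are given.

\begin{corollary}[The Middle Intrinsic Volumes Locate the Threshold] \label{cor:middle}
Consider the isotropic case, with $n \geq n_0$. For each $t \geq 0$,
\[
1 - 2\mathrm{e}^{-2t^2} \ \leq\ \lambda_c(\K) \cdot \kappa_n
\sum_{|j - n/2| < t\sqrt{n}} \binom{n}{j}\, U_j(\K)\, U_{n-j}(\K) \ \leq\ 1 + C\eta_n.
\]
Furthermore,
\[
1 \ \leq\ \lambda_c(\K) \cdot 2^n \kappa_n\, U_{\lfloor n/2 \rfloor}(\K)\, U_{\lceil n/2 \rceil}(\K)
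\ \leq\ C\sqrt{n}.
\]
\end{corollary}

\subsection{Extremal Convex Bodies}

Theorem~\ref{thm:main} also turns geometric inequalities into comparisons between thresholds.

\begin{corollary}[Balls and Simplices] \label{cor:extremal}
Let $n \geq n_0$. Let $\K$, a ball $\B$, and a simplex $\mathsf{S}$ have the same positive
volume. In both cases, $\lambda_c(\K) \leq (1 + C\eta_n)\,\lambda_c(\B)$. In the aligned case,
$\lambda_c(\mathsf{S}) \leq (1 + C\eta_n)\,\lambda_c(\K)$.
\end{corollary}

Both corollaries are proved in Section~\ref{sec:intvol}.

\subsection{Related Work}

\subsubsection{Phase Transitions in Integral Geometry}

The concentration bounds of~\cite{LMNPT} were sharpened by Aravinda, Marsiglietti, and
Melbourne~\cite{AMM}. Lotz and Tropp~\cite{LT} proved concentration for weighted intrinsic
volumes, and they deduced sharp transitions for normalized kinematic and Crofton integrals.
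Those results concern averages over the motions of finitely many bodies.
Theorem~\ref{thm:main} concerns the connectivity of an infinite random set.

\subsubsection{The Excluded Volume Rule}

The idea that $\lambda_c v$ is nearly independent of shape goes back to Balberg et
al.~\cite{BAAW}. Torquato and Jiao~\cite{Tor,TJ13,TJ22} argued that the bound
$\lambda_c \geq 1/v$ should become exact in high dimensions for convex particles, and they
conjectured that balls have the highest threshold. Theorem~\ref{thm:main} proves the first
prediction, uniformly in the body. Corollary~\ref{cor:extremal} confirms the second up to an
exponentially small error. In the plane, Jonasson~\cite{Jon} showed that aligned triangles
have the lowest threshold.

\subsubsection{Continuum Percolation in High Dimensions}

Penrose~\cite{Pen} proved that $\lambda_c v \to 1$ for balls, and he found the limiting
percolation probability. Meester, Penrose, and Sarkar~\cite{MPS} treated radial connection
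functions. Lace expansions for random connection models were developed by Heydenreich, van der
Hofstad, Last, and Matzke~\cite{HHLM} and, with marks, by Dickson and Heydenreich~\cite{DH1}.
The latter authors~\cite{DH2} also expanded the threshold for balls and aligned cubes. These
expansions require analytic hypotheses that must be checked for each model. We are not aware
of an earlier result that covers all convex bodies or randomly rotated ones. Congruence matters here:
Gou\'er\'e and Marchand~\cite{GM} found different behavior for balls with random radii.

We borrow from Penrose~\cite{Pen} the plan of projecting a branching walk onto a plane and
comparing it with oriented percolation. The new ingredients are the shape-independent
estimates in Sections~\ref{sec:cycles} and~\ref{sec:diffusion}, together with an accounting of
collisions that remains effective at distance $C\eta_n$ from criticality.

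\begin{remark}[Limitations]
We do not compute $n_0$. Unlike the lace expansion, our method gives no critical exponents.
It also does not decide whether the ball is exactly extremal.
\end{remark}

\section{The Contact Walk and Convolution Inequalities} \label{sec:cycles}

A cluster differs from a tree because paths of touching particles can close up. In this
section, we bound the chance of that event without reference to the shape of the body.

\subsection{The Contact Walk}

The \emph{contact walk} is the Markov chain $(Z_j)$ on $\G$ in which $Z_{j+1}$ is uniform on
$N(Z_j)$. Its transition density $\one\{z \sim w\}/v$ is symmetric. For $j \geq 0$, define
\[
\phi_j(z,w) := \Prob{Z_j \sim w \mid Z_0 = z}
\quad\text{and}\quad
\alpha_j := \sup_{z,w} \phi_j(z,w).
\]
The function $\phi_j / v$ is the $(j+1)$-step transition density. Therefore, independent walks
$Z$ and $Z'$ that start at $z$ and $z'$ satisfy
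\begin{equation} \label{eqn:ck}
\E \phi_j(Z_i, Z'_l) = \phi_{i+l+j}(z,z').
\end{equation}

\begin{proposition}[Cycles Are Rare] \label{prop:cycles}
For $n \geq 12$ and $T \geq 8$,
\[
\sum_{j \geq 2} j^3 \alpha_j \leq C\eta
\quad\text{and}\quad
\sum_{j > T} j \alpha_j \leq T^{2 - n/4}.
\]
\end{proposition}

\subsection{Convolutions of Sets}

We need two classical results. The first is due to Beckner~\cite{Bec} and to Brascamp and
Lieb~\cite{BL}. For the second, see~\cite[Thm.~3.7]{LL}.

\begin{fact}[Sharp Young Inequality] \label{fact:young}
Let $j \geq 1$, and set $p = (j+1)/j$. For functions on $\R^n$,
\[
\| f_0 * \dots * f_j \|_\infty \leq a_j^{n/2} \prod_{i=0}^j \|f_i\|_p
\quad\text{where}\quad
a_j := \frac{(1 + 1/j)^j}{j+1}.
\]
\end{fact}

\begin{fact}[Riesz Rearrangement Inequality] \label{fact:riesz}
For sets $A_0, A_1, A_2 \subset \R^n$ of finite measure, the supremum of
$\one_{A_0} * \one_{A_1} * \one_{A_2}$ is at most the value at the origin of the same
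convolution for centered balls of the same volumes.
\end{fact}

For three sets, we can improve on Young's inequality by a factor of order $\sqrt{n}$.

\begin{proposition}[Three Sets] \label{prop:three}
For $n \geq 3$ and sets $A_0, A_1, A_2 \subset \R^n$ of finite measure,
\[
\| \one_{A_0} * \one_{A_1} * \one_{A_2} \|_\infty \leq C\eta \prod_{i=0}^2 \Vol(A_i)^{2/3}.
\]
\end{proposition}

\begin{proof}
By Fact~\ref{fact:riesz}, it is enough to bound the measure $J$ of the set of pairs $(x,y)$
with $\|x\| \leq r_0$, $\|y\| \leq r_1$, and $\|x+y\| \leq r_2$. Let $s_0, s_1, s_2$ be these
three lengths, and let $\Delta$ be the area of the triangle they form. Polar coordinates and
the law of cosines give
\[
J = n(n-1)\kappa_n\kappa_{n-1} \int (2\Delta)^{n-3}\, s_0 s_1 s_2 \dd s_0 \dd s_1 \dd s_2,
\]
where the integral runs over triangles with $s_i \leq r_i$. The quantity
$(2\Delta)^3/(s_0s_1s_2)^2$ is the product of the sines of the three angles, so it is at most
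$(\sqrt{3}/2)^3$. Hence,
\[
J \leq n(n-1)\kappa_n\kappa_{n-1} \Big(\frac{\sqrt3}{2}\Big)^{n-3}
\Big(\frac{3}{2n}\Big)^3 (r_0r_1r_2)^{2n/3}.
\]
To finish, use the estimate $\kappa_{n-1} \leq C\sqrt{n}\,\kappa_n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cycles}}

The quantity $v^j \phi_j(z,w)$ is the measure of the set of chains
$z = z_0 \sim z_1 \sim \dots \sim z_{j+1} = w$. Write $z_i = (x_i, g_i)$, and fix the
rotations. The constraints become
\[
x_{i+1} - x_i \in A_i := g_i\K - g_{i+1}\K \quad\text{for $i = 0, \dots, j$.}
\]
Set $k_i := \Vol(A_i)$. The integral over $x_1, \dots, x_j$ is a value of
$\one_{A_0} * \dots * \one_{A_j}$. By Fact~\ref{fact:young}, it is at most
$a_j^{n/2} \prod_i k_i^{j/(j+1)}$. When $j = 2$, Proposition~\ref{prop:three} allows us to
replace the constant by $C\eta$.

Now integrate over the rotations. H\"older's inequality yields
\[
\int \prod_{i=0}^j k_i^{j/(j+1)} \dd g_1 \cdots \dd g_j
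\leq \prod_{i=0}^j \Big( \int \prod_{l \neq i} k_l \dd g_1 \cdots \dd g_j \Big)^{1/(j+1)} = v^j.
\]
Indeed, deleting the $i$th link leaves two chains, each with a free end, and each remaining
link integrates to $v$. We conclude that
\[
\alpha_2 \leq C\eta \quad\text{and}\quad \alpha_j \leq a_j^{n/2}.
\]

Observe that $a_j \leq \mathrm{e}/(j+1)$, and $a_j \leq a_3 = 16/27$ for $j \geq 3$. Thus,
\[
\sum_{j \geq 3} j^3 \alpha_j \leq \Big(\frac{16}{27}\Big)^{n/2-5} \sum_{j \geq 3} j^3
\Big(\frac{\mathrm{e}}{j+1}\Big)^5 \leq C\eta.
\]
For $j \geq 8$, we have $\alpha_j \leq j^{-n/4}$, which gives the second claim. \qed

\section{Diffusion of the Contact Walk} \label{sec:diffusion}

We also need to know that the walk spreads out. The difficulty is that a step depends on the
current orientation of the body, which may be very elongated. The orientation does not renew
itself at each step, because the next one is biased by the volume of a Minkowski sum.

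Let $\mathbb{L} := \{(i,m) \in \mathbb{Z}^2 : m \geq 0,\ i + m \text{ even}\}$. The
\emph{site} $(i,m)$ lies on \emph{level} $m$, and its \emph{successors} are $(i \pm 1, m+1)$.
Given an integer $T$, let $\D_u$ and $\D_u^+$ be the open disks in $\R^2$ with center
$\sqrt{T}u$ and radii $\sqrt{T}/2$ and $2\sqrt{T}$. The disks $\D_u$ are disjoint.

\begin{proposition}[Planar Diffusion] \label{prop:diffusion}
There is an absolute constant $q \in (0,1)$ for which the following holds when $n$ is large.
After a change of coordinates that preserves $\lambda v$ and the law of the clusters, the map
$Y(x,g) := (x_1,x_2)$ has two properties.
\begin{enumerate}
\item If $z \sim w$, then $\|Y(z) - Y(w)\| \leq n^4$.
\item Let $T \geq n^{10}$, and let $u'$ be a successor of $u$. If $Y(Z_0) \in \D_u$, then
\[
\Prob{ Y(Z_i) \in \D_u^+ \text{ for all $i \leq T$, and } Y(Z_T) \in \D_{u'} } \geq q.
\]
\end{enumerate}
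\end{proposition}

To describe the steps, write $Z_i = (X_i, G_i)$. Then
\[
X_{i+1} = X_i + G_i \xi_{i+1} \quad\text{and}\quad G_{i+1} = G_i h_{i+1},
\]
where the pairs $(\xi_i, h_i)$ are independent copies of a pair $(\xi,h)$. The rotation $h$
has density $\Vol(\K - h\K)/v$. Given $h$, the vector $\xi$ is uniform on $\K - h\K$.

\subsection{Minkowski Sums under Planar Rotations}

The key observation is that the bias is bounded along each circle of rotations.

\begin{proposition}[Rotating a Summand] \label{prop:rotate}
Let $R_\vartheta$ be the rotation through the angle $\vartheta$ in a fixed coordinate plane.
For all convex bodies $\K, \mathsf{M} \subset \R^n$,
\[
\max_\vartheta \Vol(\K + R_\vartheta \mathsf{M})
\leq C \int_0^{2\pi} \Vol(\K + R_\vartheta \mathsf{M}) \,\frac{\mathrm{d}\vartheta}{2\pi}.
\]
\end{proposition}

\begin{proof}
Split $\R^n = \R^2 \times \R^{n-2}$, with the rotation acting on the first factor. For
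$y \in \R^{n-2}$, introduce the compact convex set
\[
\mathsf{C}_y := \{ (a,b) \in \R^2 \times \R^2 :
(a,y') \in \K \text{ and } (b, y-y') \in \mathsf{M} \text{ for some $y'$} \}.
\]
The slice of $\K + R_\vartheta\mathsf{M}$ over $y$ is $L_\vartheta \mathsf{C}_y$, where
$L_\vartheta(a,b) := a + R_\vartheta b$. Suppose that $\mathsf{C}_y$ is nonempty. By John's
theorem, a translate of $\mathsf{C}_y$ lies between $A\B_4$ and $4A\B_4$ for some matrix $A$,
possibly singular. The area of the slice therefore lies between $\pi\sqrt{f(\vartheta)}$ and
$16\pi\sqrt{f(\vartheta)}$, where
\[
f(\vartheta) := \det(L_\vartheta A A^{\mathsf T} L_\vartheta^{\mathsf T}).
\]
This is a trigonometric polynomial of degree at most four. On the finite-dimensional space of
such polynomials, compactness and homogeneity show that $\max |f|^{1/2}$ is at most a constant
times the average of $|f|^{1/2}$. So the inequality holds for the area of each slice.
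Integrate over $y$.
\end{proof}

\subsection{Mixing of the Orientation}

Let $\rho$ denote either of two actions of $\mathrm{SO}(n)$: the action on $\R^n$, or the
action $S \mapsto hSh^{\mathsf T}$ on traceless symmetric matrices with the Frobenius norm.

\begin{proposition}[Spectral Gap] \label{prop:gap}
In the isotropic case, $\|(I - \E\rho(h))^{-1}\| \leq Cn^2$.
\end{proposition}

\begin{proof}
Fix the coordinate plane $\{i,j\}$. For a vector $S$ or a matrix $S$, respectively, define
\[
e_{ij}(S) := S_i^2 + S_j^2 \quad\text{or}\quad
e_{ij}(S) := \tfrac12 (S_{ii} - S_{jj})^2 + 2S_{ij}^2.
\]
This is the squared norm of a component of $S$ that $\rho(R_\vartheta)$ turns through the angle
$\vartheta$ or $2\vartheta$. So $e_{ij}$ is invariant under $\rho(R_\vartheta)$, and
\[
\|\rho(R_\vartheta)S - \rho(R_{\vartheta'})S\|^2 \geq \sin^2(\vartheta - \vartheta')\, e_{ij}(S).
\]
Condition on the coset $\{R_\vartheta h : 0 \leq \vartheta < 2\pi\}$.
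Proposition~\ref{prop:rotate} shows that the angle has a conditional density bounded by an
absolute constant. Two conditionally independent copies of the angle therefore satisfy
$\E \sin^2(\vartheta - \vartheta') \geq c$. The mean squared distance from $\rho(h)S$ to the
fixed point $S$ is at least its conditional variance, so
\[
\E\|\rho(h)S - S\|^2 \geq c \E e_{ij}(\rho(h)S).
\]
In both cases, $\sum_{i<j} e_{ij}(S) \geq \|S\|^2$; for matrices, we use the trace condition.
Average over the planes to reach
\[
\langle S, (I - \E\rho(h))S \rangle = \tfrac12 \E\|\rho(h)S - S\|^2 \geq c n^{-2}\|S\|^2.
\]
The result follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:diffusion}}

We use the following bound~\cite[Thm.~4.1]{KLS}.

\begin{fact}[Radius of an Isotropic Body] \label{fact:kls}
If the uniform distribution on a convex body in $\R^n$ has mean zero and identity covariance,
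then the body lies in $(n+1)\B_n$.
\end{fact}

In the aligned case, apply a linear map so that $\xi$ has identity covariance. The steps are
then independent and centered, with norm at most $n+1$.

In the isotropic case, start with $0 \in \K$, and let $d$ be the diameter of $\K$. Then
$\|\xi\| \leq 2d$. Translating $\K$ by a vector $t$ leaves the model unchanged, and it replaces
$\xi$ with $\xi + t - ht$. By Proposition~\ref{prop:gap}, we can arrange that $\E\xi = 0$
using a translation with $\|t\| \leq Cn^2 d$. Afterward, each set $\K - h\K$ lies in the ball
of radius $Cn^2 d$ about the origin.

Let $\Sigma := \E\xi\xi^{\mathsf T}$. The body $\K - h\K$ has diameter at least $d$, so
Fact~\ref{fact:kls} implies that $\tr\Sigma \geq d^2/(4(n+1)^2)$. Rescale so that
$\tr\Sigma = n$. Every step now has length at most $Cn^{7/2}$, which gives property~(1).

The sequence $(X_i)$ is a martingale, and its $(i+1)$th increment has conditional covariance
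$I + G_i S G_i^{\mathsf T}$, where $S := \Sigma - I$. The matrix $S$ is traceless, and
$\|S\| \leq n$. Proposition~\ref{prop:gap} supplies a matrix $S'$ with
\[
S = S' - \E[hS'h^{\mathsf T}] \quad\text{and}\quad \|S'\| \leq Cn^3.
\]
Put $W_i := G_i S' G_i^{\mathsf T}$. Then
\[
\sum_{i<m} G_i S G_i^{\mathsf T}
= W_0 - W_m + \sum_{i<m} \big( W_{i+1} - \E[W_{i+1} \mid Z_0, \dots, Z_i] \big).
\]
The last sum is a martingale, so the right-hand side has $L^2$ norm at most $Cn^3\sqrt{m}$.

In either case, consider any sequence of bodies, initial particles, and integers
$T \geq n^{10}$, with $n \to \infty$. The planar martingales
\[
s \mapsto T^{-1/2}\big(Y(Z_{\lfloor sT \rfloor}) - Y(Z_0)\big) \quad\text{for $0 \leq s \leq 1$}
\]
have jumps that tend to zero uniformly. Their predictable quadratic variations tend to $sI$ in
probability. By the martingale central limit theorem~\cite[Thm.~7.1.4]{EK}, they converge to
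standard planar Brownian motion.

After rescaling, the event in~(2) is an open set of paths. Its Brownian probability is at least
a positive constant $2q$, uniformly over starting points in the closed disk. If~(2) failed for
arbitrarily large $n$, a subsequence with convergent starting points would contradict this
bound. \qed

\section{Construction of an Infinite Cluster} \label{sec:blocks}

We now grow a cluster in stages. Each stage begins with a set of seed particles, and it
produces seeds for two further stages. Near criticality, a stage contains so many particles
that collisions are unavoidable. We show that they destroy only a small fraction of the lines
of descent.

To measure how much two particles will interfere with each other, introduce the kernel
\[
\Phi(z,w) := \sum_{j \geq 1} j\,\phi_j(z,w).
\]
Throughout this section, we use the coordinates from Proposition~\ref{prop:diffusion}.

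\begin{proposition}[Seeds Generate an Infinite Cluster] \label{prop:blocks}
For each $\delta \in (0,1)$, there are positive constants $\beta, C_1, n_1$, depending only on
$\delta$, with the following property. Suppose that
\[
n \geq n_1 \quad\text{and}\quad \lambda v = 1 + \eps
\quad\text{where}\quad C_1\eta \leq \eps \leq \eta^{1/10}.
\]
Then there are integers $T$ and $M$, with $1/\eps \leq T \leq M \leq C_1/\eps$, for which the
next statement holds.

Let $B \subset \mathcal{O} \subset \G$ be sets with $|B| = M$ and $|\mathcal{O}| \leq T^4$.
Assume that $Y(B) \subset \D_{(0,0)}$ and that
\begin{equation} \label{eqn:seed}
\sum_{z \in B}\ \sum_{w \in \mathcal{O} \setminus \{z\}} \Phi(z,w) \leq \beta M.
\end{equation}
Draw a Poisson process with intensity $\lambda$ on the complement of
$\bigcup_{w \in \mathcal{O} \setminus B} N(w)$. With probability at least $1 - \delta$, it has
an infinite cluster that touches $B$.
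\end{proposition}

The proof occupies the rest of the section.

\subsection{Two Tools}

The first tool is a standard comparison theorem~\cite[Thm.~4.1]{Dur}.

\begin{fact}[Dependent Oriented Percolation] \label{fact:oriented}
For each $\delta > 0$, there is $\gamma \in (0,1)$ with the following property. Let the sites of
$\mathbb{L}$ be randomly open or closed. Assume that any $k$ sites at mutual distances greater
than $16$ are all closed with probability at most $\gamma^k$. With probability at least
$1 - \delta$, there is an infinite path of open sites that starts at $(0,0)$ and moves to a
successor at each step.
\end{fact}

The second tool is the \emph{free tree} rooted at a particle. In this tree, each particle $z$
has a \emph{brood} of children, which is an independent Poisson process on $N(z)$ with
intensity $\lambda$. Set $\mu := \lambda v$. The Mecke formula gives the following rule.

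\begin{fact}[Moments of a Free Tree] \label{fact:moments}
Fix a finite rooted tree with $e$ edges. The expected sum of a nonnegative function over its
injective, root-preserving embeddings into the free tree is $\mu^e$ times the mean of that function when
each edge is an independent step of the contact walk.
\end{fact}

We will combine this rule with~\eqref{eqn:ck}. For example, two relatives at genealogical
distance $j$ touch with probability at most $\alpha_j$. A given particle on a line of descent
has at most $j$ types of relatives at distance $j$, excluding its descendants, because the type
is determined by the generation of the common ancestor.

\subsection{The Parameters}

Take $q$ from Proposition~\ref{prop:diffusion} and $\gamma$ from Fact~\ref{fact:oriented}. Let
$T$ be the least integer for which $\Lambda := \mu^T \geq 4/q$. Then $\Lambda \leq 8/q$, and
$1/\eps \leq T \leq C/\eps$. Define
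\[
M := \lceil 5(T+1)\Lambda^2/\gamma \rceil, \qquad
Q := 5M(T+1)\Lambda/\gamma, \qquad
\beta := \gamma q^2/640.
\]
Since $T \geq \eta^{-1/10}$, we have $T \geq n^{10}$ for large $n$. We will choose $C_1$ and
$n_1$ large enough at the end.

\subsection{The Construction}

We process the levels in order. Each \emph{active} site $u$ has a set $B_u$ of $M$ seeds, with
$Y(B_u) \subset \D_u$. On level zero, the only active site is $(0,0)$, and its seed set is $B$.

From every seed on the current level, grow an independent free tree for $T$ generations. At
each active site $u$, keep only the particles whose entire line of descent projects into
$\D_u^+$. If the total number kept exceeds $Q$ at some generation, discard that generation and
all later ones, and say that the site \emph{overflows}. The remaining particles, including the
seeds, form the \emph{family} of $u$. A family has at most $Q$ members. Since
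$n^4 \leq \sqrt{T}$, members of two families can touch only when the sites are within
distance~$5$.

A family member $y$ of generation $i \geq 1$ is \emph{blocked} if it touches a particle, other
than its parent, of one of these kinds:
\begin{itemize}
\item an element of $\mathcal{O}$;
\item a member of a family on an earlier level; or
\item a member of a family on the same level whose generation is less than $i$.
\end{itemize}
A \emph{leaf} is a family member of generation $T$. A leaf is \emph{clean} if no particle on
its line of descent, in generations $1$ through $T$, is blocked.

Inactive sites are declared open. An active site $u$ is open when three conditions hold.
\begin{enumerate}
\item[(a)] The site does not overflow.
\item[(b)] For each successor $u'$, at least $M$ clean leaves project into $\D_{u'}$.
\item[(c)] We have $\sum_y \sum_{w \neq y} \Phi(y,w) \leq \beta M$. Here, $y$ ranges over the
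leaves of $u$. The particle $w$ ranges over $\mathcal{O}$ and over the families, on the same or
earlier levels, of the sites within distance $8$ of $u$.
\end{enumerate}
A site on the next level is active if it is a successor of an open active site. Its seeds are
$M$ clean leaves provided by condition~(b), chosen from one such predecessor by a fixed rule.
Each leaf serves as a seed at most once, because the disks $\D_u$ are disjoint.

\subsection{Coupling with the Poisson Process}

Examine the family members of generation less than $T$ one at a time, ordered first by level and
then by generation. Whether a particle is due for examination depends only on the broods
revealed before it. When we examine $z$, we reveal its brood. A point of this brood is
\emph{real} if it lies outside $N(w)$ for every $w$ examined earlier and every
$w \in \mathcal{O} \setminus B$.

Each examination fills a previously unexplored region with a fresh Poisson process. Therefore,
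the real points, together with an independent Poisson process on the region that is never
explored, form the process in Proposition~\ref{prop:blocks}. A particle that is not blocked is
real. By induction, every seed on a positive level is joined to $B$ by a path of real points.

\subsection{Active Sites Are Usually Open}

Condition on the earlier levels, and fix an active site $u$. We show that it is closed with
probability at most $\gamma$. For upper bounds, we may count particles in the free trees
instead of the families.

\subsubsection{Size}

The free trees at $u$ contain at most $M(T+1)\Lambda$ particles on average. By Markov's
inequality, the site overflows with probability at most $\gamma/5$.

\subsubsection{Arrivals}

Fix a successor $u'$. Count the particles of generation $T$ that project into $\D_{u'}$ and
whose lines project into $\D_u^+$. Fact~\ref{fact:moments} and
Proposition~\ref{prop:diffusion} show that this count has mean at least $Mq\Lambda \geq 4M$.
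It is a sum of $M$ independent terms. Each has second moment at most $(T+1)\Lambda^2$, which
bounds the second moment of the size of generation $T$ of a free tree. By Chebyshev's
inequality, the probability that the count is below $2M$, for one successor or the other, is at most
\[
2 \cdot \frac{M(T+1)\Lambda^2}{(2M)^2} \leq \frac{\gamma}{10}.
\]

\subsubsection{Collisions}

Next, we bound the expected number of leaves that are not clean. To do so, we count triples
that consist of a leaf, a particle $y$ on its line, and a particle $w$ that blocks $y$.

Suppose first that $w$ belongs to the same tree as $y$. It is neither the parent nor a
descendant of $y$, so their genealogical distance $j$ is at least two. The line carries the
weight $\mu^T = \Lambda$, and the branch to $w$ carries a weight at most $\Lambda$. There are
$T$ choices for the generation of $y$. By Proposition~\ref{prop:cycles}, these triples
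contribute at most
\[
M\Lambda^2 T \sum_{j \geq 2} j\alpha_j \leq CM\Lambda^2 T\eta.
\]

For the other triples, let $\mathcal{W}$ consist of $\mathcal{O}$, the earlier-level families
within distance $5$ of $u$, and the seeds of the current-level sites within distance $5$ of
$u$. We claim that
\begin{equation} \label{eqn:invariant}
\sum_{z \in B_u}\ \sum_{w \in \mathcal{W} \setminus \{z\}} \Phi(z,w) \leq \beta M.
\end{equation}
On level zero, this is the hypothesis~\eqref{eqn:seed}. On later levels, it follows from
condition~(c) for the predecessor that supplied $B_u$, because $5 + 2\sqrt{2} < 8$.

Let $z$ be the root of the tree that contains $y$. A blocker outside this tree either belongs
to $\mathcal{W} \setminus \{z\}$ or descends from an element of this set on the current level.
By~\eqref{eqn:ck} and~\eqref{eqn:invariant}, these triples contribute at most
\[
\sum_{z \in B_u}\ \sum_{w \in \mathcal{W} \setminus \{z\}}\ \sum_{i=1}^T \sum_{l=0}^T
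\Lambda \mu^l \phi_{i+l}(z,w)
\leq \Lambda^2 \sum_{z \in B_u}\ \sum_{w \in \mathcal{W} \setminus \{z\}} \Phi(z,w)
\leq \Lambda^2 \beta M.
\]

Consequently, more than $M$ leaves fail to be clean with probability at most
$\Lambda^2(CT\eta + \beta)$. We have $\Lambda^2\beta \leq \gamma/10$ and $T\eta \leq C/C_1$.
So this probability is at most $\gamma/5$ when $C_1$ is large enough.

\subsubsection{Interference among the New Seeds}

Last, we bound the mean of the sum in condition~(c). Pairs in the same tree contribute at most
\[
M\Lambda^2 \sum_{j \geq 1} j \sum_{l \geq 1} l\,\alpha_{j+l}
\leq M\Lambda^2 \sum_{s \geq 2} s^3\alpha_s \leq CM\Lambda^2\eta.
\]
Every other particle $w$ is either fixed by the conditioning or independent of the tree that
contains $y$. Given $w$, the mean of $\Phi(y,w)$ along a line of length $T$ is at most
$\sum_{s > T} s\alpha_s \leq T^{2-n/4}$. The expected number of such particles is at most
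$T^4 + CQ$, which is less than $2T^4$ for large $n$. These pairs contribute at most
\[
2M\Lambda T^{6-n/4} \leq M\Lambda\eta
\]
for large $n$, because $T \geq \eta^{-1/10}$. By Markov's inequality, condition~(c) fails with
probability at most $C\Lambda^2\eta/\beta$. This is below $\gamma/5$ when $n_1$ is large enough.

If none of the four exceptional events occurs, then conditions (a), (b), and (c) all hold.
Their probabilities sum to less than $\gamma$.

\subsection{Proof of Proposition~\ref{prop:blocks}}

Given the earlier levels, the state of a site depends only on the free trees at the
current-level sites within distance $8$. Hence, sites on one level at mutual distances greater
than $16$ are conditionally independent. Conditioning one level at a time, we verify the
hypothesis of Fact~\ref{fact:oriented}.

With probability at least $1 - \delta$, there is an infinite path of open sites from $(0,0)$.
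Every site on this path is active, so infinitely many real points are joined to $B$. Each
element of $B$ touches only finitely many points of the process, so one of the clusters that
touch $B$ is infinite. Finally, enlarge $C_1$ if necessary to ensure that $M \leq C_1/\eps$. \qed

\section{The Threshold and the Transition Curve} \label{sec:proofs}

It remains to supply the initial seeds and to establish the lower bounds on the threshold.

\subsection{Lower Bounds}

Let $\tau(\K) := \phi_2(o,o)$ be the probability that two steps of the contact walk close a
triangle.

\begin{proposition}[Triangles Delay Percolation] \label{prop:lower}
We have $\lambda_c(\K)\, v(\K) \geq 1 + \tau(\K)/2$.
\end{proposition}

\begin{proof}
If the cluster of $o$ is infinite, it contains a shortest path $o = z_0, z_1, \dots, z_{2L}$
for every $L$. On a shortest path, $z_{2i}$ does not touch $z_{2i+2}$. For the contact walk,
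these $L$ events are independent, and each has probability $1 - \tau$. By the Mecke formula,
$\theta_{\K}(\lambda) \leq (\lambda v)^{2L}(1-\tau)^L$ for every $L$. Therefore,
$\lambda_c v \geq (1-\tau)^{-1/2} \geq 1 + \tau/2$.
\end{proof}

\begin{example}[The Euclidean Ball] \label{ex:ball}
For the ball, $\tau(\B_n) = \Prob{\|\xi + \xi'\| \leq 2}$, where $\xi$ and $\xi'$ are
independent and uniform on $2\B_n$. This event occurs whenever the angle between the vectors is
at least $2\pi/3$. A spherical cap of angular radius $\pi/3$ has area at least that of its
base, so
\[
\tau(\B_n) \geq \frac{\kappa_{n-1}}{n\kappa_n}\Big(\frac{\sqrt3}{2}\Big)^{n-1} \geq c\eta.
\]
\end{example}

\subsection{Proof of Theorem~\ref{thm:main}}

Proposition~\ref{prop:lower} and Example~\ref{ex:ball} give both lower bounds. For the upper
bound, apply Proposition~\ref{prop:blocks} with $\delta = 1/2$ and $\eps = C_1\eta$. Let
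$\mathcal{O} = B$ consist of $M$ particles whose positions lie on the third coordinate axis.
Then $Y(B) = \{0\}$.

For each $j$, the function $\phi_j(z,w)$ vanishes when $z$ and $w$ are far enough apart, and
$\sum_j j\alpha_j$ is finite. Thus,~\eqref{eqn:seed} holds when the particles are widely
spaced. We conclude that the Poisson process with intensity $(1 + C_1\eta)/v$ has an infinite
cluster with positive probability. \qed

\subsection{Proof of Theorem~\ref{thm:curve}}

Exploring the cluster of $o$ embeds it in a free tree, so
$\theta_{\K}(\lambda) \leq \psi(\lambda v)$. The function $\theta_{\K}$ is nondecreasing. The
function $\psi$ is continuous and nondecreasing, it vanishes on $[0,1]$, and it tends to one. It is
therefore enough to fix $\mu_0 > 1$ and $\delta \in (0,1)$ and to prove that
\begin{equation} \label{eqn:curve}
\theta_{\K}(\mu_0/v) \geq (1 - \delta)\,\psi(\mu_0) - o(1),
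\end{equation}
uniformly in $\K$ as $n \to \infty$.

Take $T$ and $M$ from Proposition~\ref{prop:blocks} with $\eps = \eta^{1/10}$. Both have order
$\eta^{-1/10}$. Let $m$ be the least integer with $\mu_0^m \geq M^2$, so $m = O(n)$. Grow a
free tree from $o$, with intensity $\mu_0/v$, for $m$ generations.

For a Poisson branching process, the size of generation $m$, divided by $\mu_0^m$, converges to
a limit that is positive almost surely on the event of survival~\cite[Chap.~I]{AN}. Hence,
generation $m$ has at least $M$ particles with probability $\psi(\mu_0) - o(1)$. The total size
of the tree has mean $O(M^2)$ and second moment $O(M^4)$. In particular, it is at most $T^4$
with probability $1 - o(1)$.

By Fact~\ref{fact:moments} and Proposition~\ref{prop:cycles}, the expected number of touching
pairs at genealogical distance at least two is $O(M^4\eta) = o(1)$. The expected sum of $\Phi$
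over all pairs of distinct particles satisfies the same bound. Every particle projects into
$\D_{(0,0)}$, because $mn^4 < \sqrt{T}/2$ for large $n$.

Suppose that generation $m$ has at least $M$ particles, the total size is at most $T^4$, there
are no such touching pairs, and the sum of $\Phi$ is at most $\beta M$. Under the coupling of
Section~\ref{sec:blocks}, all descendants of $o$ are then real. Let $B$ consist of $M$
particles from generation $m$, and let $\mathcal{O}$ be the union of $B$ and the earlier
generations. The Poisson process outside $\bigcup_{w \in \mathcal{O} \setminus B} N(w)$ has not
been explored. Thin it to intensity $(1+\eps)/v$, and invoke Proposition~\ref{prop:blocks} to
obtain~\eqref{eqn:curve}. \qed

\section{Consequences for Intrinsic Volumes} \label{sec:intvol}

We finish by combining Theorem~\ref{thm:main} with classical inequalities for convex bodies.

\subsection{Proof of Corollary~\ref{cor:middle}}

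Set $b_j := U_j(\K)\,U_{n-j}(\K)$, and let $J$ be a binomial random variable with parameters
$n$ and $1/2$. Fact~\ref{fact:kin} states that $v = 2^n\kappa_n \E b_J$.

The sequence $(b_j)$ is log-concave, symmetric about $n/2$, and supported on an interval. So
$b_j$ is a nonincreasing function of $|j - n/2|$. Chebyshev's association inequality and
Hoeffding's inequality give
\[
\E\big[ b_J\, \one\{|J - n/2| \geq t\sqrt{n}\} \big]
\leq (\E b_J) \cdot \Prob{|J - n/2| \geq t\sqrt{n}}
\leq 2\mathrm{e}^{-2t^2}\, \E b_J.
\]
With Theorem~\ref{thm:main}, this proves the first claim. For the second, note that
$\Prob{J = \lfloor n/2 \rfloor} \geq c/\sqrt{n}$, so
\[
c n^{-1/2}\, b_{\lfloor n/2 \rfloor} \leq \E b_J \leq b_{\lfloor n/2 \rfloor}. \qed
\]

\subsection{Proof of Corollary~\ref{cor:extremal}}

The Brunn--Minkowski inequality gives $v(\K) \geq 2^n\Vol(\K) = v(\B)$. In the aligned case,
the Rogers--Shephard inequality~\cite{RS} gives
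$v(\K) \leq \binom{2n}{n}\Vol(\K) = v(\mathsf{S})$. Apply the two sides of
Theorem~\ref{thm:main} to each pair of bodies. \qed

\end{document}
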